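\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{times}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{eg}[thm]{Example}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\newcommand{\la}{\lambda}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tB}{\widetilde{B}}
\newcommand{\tC}{\widetilde{C}}
\newcommand{\tD}{\widetilde{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\qbin}[2]{\left[\begin{smallmatrix}#1\\#2\end{smallmatrix}\right]}

\begin{document}

\title[Irreducible Weyl modules for quantum groups]{Irreducible Weyl Modules for Quantum Groups at Roots of Unity}
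\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Garibaldi, Guralnick and Nakano stated that a Weyl module for $U_\zeta(\g)$ is irreducible at every root of unity exactly when its highest weight is minuscule or it is the adjoint module for $E_8$. We show that the latter module is reducible when $\zeta$ has order $60$, and that their list answers a finer question, in which $\zeta^2$ is required to have prime order. For $\g$ of type $B$, $C$ or $D$ we determine all irreducible Weyl modules at each individual root of unity. This also classifies the irreducible Weyl modules for the spin and symplectic groups in every characteristic.
\end{abstract}

\maketitle

\section{Introduction}
Let $G$ be a simple algebraic group. Garibaldi, Guralnick and Nakano \cite{GGN1} confirmed a conjecture of Gross: the Weyl modules for $G$ that stay irreducible in all characteristics are the minuscule ones and the adjoint module for $E_8$. Jantzen gave a second proof in \cite{Jan:max}.

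Now let $\g$ be a complex simple Lie algebra, let $U_\zeta(\g)$ be Lusztig's quantum group at a root of unity $\zeta\in\C^\times$, and \emph{let $e$ be the order of $\zeta^2$}. According to \cite[Th.~1.1]{GGN2}, the same list describes the quantum Weyl modules $\Delta_\zeta(\la)$ that are \emph{globally irreducible}, that is, irreducible for all $\zeta$. The $E_8$ entry is mistaken (see \S\ref{eg.sec}). Our first theorem corrects it, and strengthens the other implication by testing only at prime values of $e$.

\begin{thm}\label{MT1}
Let $\g$ be a complex simple Lie algebra. Then $\Delta_\zeta(\la)$ is irreducible for every $\zeta$ with $e$ prime if and only if
\begin{enumerate}
\item $\la$ is minuscule, or
\item $\g$ has type $E_8$ and $\la$ is the highest root.
\end{enumerate}
In case \textup{(b)} the module is reducible precisely when $\zeta$ has order $60$. Hence $\Delta_\zeta(\la)$ is globally irreducible if and only if $\la$ is minuscule.
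\end{thm}

The main purpose of this paper is to remove the quantifier on $\zeta$ for the orthogonal and symplectic Lie algebras. Let $\g$ have type $B_n$, $C_n$ or $D_n$, and write $\la+\rho=\sum x_i\eps_i$ in the coordinates of \cite{Bou}. We distinguish three cases, named after the relevant affine Weyl group, and fix a scale $f$.
\[
\begin{array}{c|ccccc}
 & B_n,\ e\text{ odd} & B_n,\ e\text{ even} & C_n,\ e\text{ odd} & C_n,\ e\text{ even} & D_n\\ \hline
\text{case} & \tC & \tB & \tB & \tC & \tD\\
f & e & e/2 & e & e & e
\end{array}
\]
The numbers $\pm x_i/f$ are called \emph{beads}, and $\cB$ is the set of beads. A real number is \emph{occupied} if it is a bead or, in cases $\tB$ and $\tC$, if it is $0$. All other real numbers are \emph{holes}. If a coset of $\ZZ$ in $\RR$ contains a bead, then the set of its occupied points is a \emph{runner}. The runners in $\ZZ$ and $\frac12+\ZZ$, when they exist, are denoted $R_0$ and $R_{1/2}$. The other runners are \emph{generic}, and they come in pairs $\pm R$.

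A set of the form $I(u,v)=\{u,u+1,\dots,v\}$ is \emph{solid}. We say that $R$ \emph{shields} $R'$ if $R=I(u,v)$ is solid and $R'$ lies in the open interval $(u-1,v+1)$.

\begin{thm}\label{MT2}
Let $\g$ have type $B_n$, $C_n$ or $D_n$, and let $\zeta$ be any root of unity. Then $\Delta_\zeta(\la)$ is irreducible if and only if the following four conditions hold.
\begin{enumerate}
\item\label{c.nest} Of any two runners $R$, $R'$ with $R'\ne\pm R$, one shields the other.
\item\label{c.shape} If $R$ is a generic runner whose least and greatest elements $u$, $v$ satisfy $u+v>0$, then $R$ has one of these shapes:
\begin{itemize}
\item[(i)] $R$ is a single bead;
\item[(ii)] $u+v<2$ and $R$ is solid;
\item[(iii)] $u+v<1$, and $R$ is $\{u,v\}$ or is $I(u,v)$ with one point removed;
\item[(iv)] $1<u+v<2$ and $R=I(u,v)\setminus\{(u+v-1)/2\}$.
\end{itemize}
\item\label{c.slide} If $a$ is a bead on a generic runner, $k$ is an integer with $0<k<2a$, and $a-k$ is a hole, then the appropriate entry of this table holds.
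\[
\begin{array}{l|ccc}
 & \tB & \tC & \tD\\ \hline
k\text{ odd} & k/2\notin\cB & k/2\in\cB & k/2\notin\cB\\
k\text{ even},\ a-k/2\notin\cB & k/2\in\cB & k/2\in\cB & k/2\notin\cB\\
k\text{ even},\ a-k/2\in\cB & k/2\notin\cB & k/2\notin\cB & 0,\,k/2\in\cB
\end{array}
\]
\item\label{c.special} If $R_{1/2}$ exists and is not solid, then $R_0$ exists in case $\tB$, and does not exist in cases $\tC$ and $\tD$. In case $\tD$, if $R_0$ exists and is not solid, then $R_{1/2}$ does not exist.
\end{enumerate}
\end{thm}

For instance, in type $D_4$ take $\la+\rho=(e+j,e,j,0)$ with $0<j<e/2$, and put $t=j/e$. The runners are $\{-1,0,1\}$ and $\pm\{t,1+t\}$. Condition \eqref{c.slide} concerns only $(a,k)=(1+t,2)$, and the module is irreducible.

\begin{cor}\label{charp}
Let $G$ be simply connected of type $B_n$, $C_n$ or $D_n$ over an algebraically closed field of characteristic $p>0$. Its Weyl module of highest weight $\la$ is irreducible if and only if the conditions of Theorem \ref{MT2} hold for each of $e=p,p^2,p^3,\dots$.
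\end{cor}

In type $A$, explicit criteria are due to Jantzen \cite[II.8.21]{Jan} and, in the quantum setting, to James and Mathas \cite{JM}. In types $B$, $C$, $D$ the classifications known to us concern special families of weights. The main one is the family of fundamental weights of $C_n$, treated by Premet and Suprunenko \cite{PS}; see also \cite{Fo}, and \cite{BT} for quantum groups. Jantzen's sum formula decides any given case, but outside type $A$ its terms can cancel. Coincidences among these terms are examined in \cite[\S7]{AK}, \cite{DT} and \cite{AST}, and for generalized Verma modules in \cite{XZ}. We locate all the cancellations on a version of James's abacus, and then solve the resulting conditions. The proof of Theorem \ref{MT1} also uses the reduction to Levi subalgebras from \cite{GGN1,GGN2}.

We do not obtain an analogue of Theorem \ref{MT2} for the exceptional types. For simply laced $\g$, including $E_6$, $E_7$ and $E_8$, Proposition \ref{largest} gives the largest $e$ at which $\Delta_\zeta(\la)$ is reducible.

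\section{Definitions and notation}

\subsection{Roots and Weights:}
Let $\Phi$ be the root system of $\g$, with simple roots $\alpha_1,\dots,\alpha_n$ numbered as in \cite{Bou}. Let $\Phi^+$, $W$, $X$ and $\omega_i$ denote the positive roots, Weyl group, weight lattice and fundamental weights. Short roots have $\langle\alpha,\alpha\rangle=2$, and $d_\alpha=\langle\alpha,\alpha\rangle/2$. If there is only one root length, all roots are short. The highest short root is $\alpha_0$. We count $0$ as minuscule.

Throughout, $\la$ is dominant and $x=\la+\rho$. Let $\chi(\mu)$ be the Weyl character of $\mu\in X$, and put $\xi(z)=\chi(z-\rho)$. Then $\xi(wz)=\det(w)\xi(z)$ for $w\in W$, and $\xi(z)\neq0$ exactly when $z$ is \emph{regular}, that is, orthogonal to no root. The $\xi(z)$ with $z$ regular dominant are linearly independent.

\subsection{Quantum Groups and Weyl modules:}
We follow the conventions of \cite[\S2]{GGN2}. Thus $U_\zeta(\g)$ is the specialization at $q=\zeta$ of Lusztig's form, and modules are integrable of type 1. We write $[m]=(q^m-q^{-m})/(q-q^{-1})$, and a subscript $\alpha$ means that $q$ is replaced by $q^{d_\alpha}$. If $e>1$, then $[m]$ vanishes at $\zeta$ exactly when $e\mid m$.

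The Weyl module $\Delta_\zeta(\la)$ and the induced module $\nabla_\zeta(\la)$ both have character $\chi(\la)$. The maximal submodule of $\Delta_\zeta(\la)$ is the radical of its contravariant form. We will use the following result.

\begin{thm}[{\cite[Th.~4.1]{GGN2}}]\label{levi}
If $\Delta_\zeta(\la)$ is irreducible, then so is the Weyl module of highest weight $\la$ for the Levi subalgebra attached to any set of simple roots.
\end{thm}

\section{Example: the Weyl module $\Delta_\zeta(\alpha_0)$}\label{eg.sec}

The nonzero weights of $\Delta_\zeta(\alpha_0)$ form one $W$-orbit, so its maximal submodule consists of the invariant vectors of weight $0$. Let $D$ be the matrix indexed by the short simple roots, with entries $[2]$ on the diagonal, $1$ for adjacent roots, and $0$ elsewhere. By \cite[5A.2]{Jan2} and \cite[\S5]{GGN2}, a nonzero invariant vector exists if and only if $\det D$ vanishes at $\zeta$.

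\begin{prop}\label{short}
If $\Phi\neq E_8$, then $\Delta_\zeta(\alpha_0)$ is reducible for some prime $e$. If $\Phi=E_8$, it is reducible if and only if $\zeta$ has order $60$.
\end{prop}

\begin{proof}
In types $A$, $B$, $C$, $F$, $G$ the short simple roots form a diagram of type $A_r$ with $r\ge1$. Then $\det D=[r+1]$, and we take for $e$ a prime divisor of $r+1$. In type $D_n$ with $e=2$, the last two rows of $D$ are equal.

In type $E_n$, expanding along the row of $\alpha_2$ gives $\det D=[2][n]-[3][n-3]$. This vanishes for $n=6$, $e=3$ and for $n=7$, $e=2$. For $n=8$ we get
\[
q^8\det D=q^{16}+q^{14}-q^{10}-q^8-q^6+q^2+1,
\]
which is the $60$th cyclotomic polynomial.
\end{proof}

\begin{rmk*}
This polynomial is computed correctly in \cite[\S5]{GGN2}. The error there is the assertion that $\varphi(\ell)=16$ only for $\ell=17$. Allowing only $\zeta$ of odd order would not restore \cite[Th.~1.1]{GGN2}, since in type $B_n$ the module $\Delta_\zeta(\alpha_0)$ is reducible only for $e=2$.
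\end{rmk*}

\section{The sum formula}

\subsection{}
Define
\begin{equation}\label{J}
J_e(\la)=-\sum_{\alpha\in\Phi^+}\ \sum_{\substack{0<m<\langle x,\alpha^\vee\rangle\\ e\,\mid\, md_\alpha}}\xi(x-m\alpha).
\end{equation}
Applying $s_\alpha$ gives
\begin{equation}\label{flip}
\xi(x-m\alpha)=-\xi\bigl(x-(\langle x,\alpha^\vee\rangle-m)\alpha\bigr),
\quad\text{so}\quad\sum_{0<m<\langle x,\alpha^\vee\rangle}\xi(x-m\alpha)=0.
\end{equation}

\begin{thm}\label{sum}
Every weight has a nonnegative coefficient in $J_e(\la)$, and $\Delta_\zeta(\la)$ is irreducible if and only if $J_e(\la)=0$.
\end{thm}

This is a form of Jantzen's sum formula; see \cite[\S10]{APW} and \cite{AK}, where $e$ is odd. We need all $e$, so we go through the argument, which is Andersen's (compare \cite[II.8]{Jan} and \cite[\S\S3--4]{AK}).

Let $\cO$ be the localization of $\C[q]$ at $\pi=q-\zeta$, with valuation $\nu$. Let $\mathbf R$ be the derived functor of induction from the Borel subalgebra to the quantum group over $\cO$. Write $H^j$ for its cohomology, and $H^j_\zeta$ for the corresponding functors over $\C$. We use three standard facts. They go back to \cite{APW}; for arbitrary roots of unity and general base rings see \cite{An,RH,Kan,LTV}.
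\begin{itemize}
\item[(H1)] If $\pi M=0$, then $H^j(M)=H^j_\zeta(M)$.
\item[(H2)] Let $\alpha$ be simple and $r=\langle\mu,\alpha^\vee\rangle\ge0$. Induction in rank one gives an exact sequence $0\to M'\to M\to Q\to0$ of modules for the Borel subalgebra, with $\mathbf R(M)\cong\mathbf R(\mu)$ and $\mathbf R(M')\cong\mathbf R(s_\alpha\cdot\mu)[1]$. Here $Q$ is the sum of weight spaces $Q_{\mu-m\alpha}\cong\cO/\qbin rm_\alpha\cO$ for $0\le m\le r$.
\item[(H3)] The module $\bigoplus_jH^j_\zeta(\mu)$ is finite dimensional, with Euler character $\chi(\mu)$. For dominant $\la$, the cohomology of $\la$ is $\nabla_\zeta(\la)$ in degree $0$ (Kempf vanishing), and that of $w_0\cdot\la$ is $\Delta_\zeta(\la)$ in degree $N=|\Phi^+|$ (Serre duality).
\end{itemize}

\subsection{Proof of Theorem \ref{sum}}
Characters of $\cO$-modules of finite length are formed with lengths in place of dimensions. By (H1) and (H3), if $Q$ has finite length, then $\mathbf R(Q)$ has cohomology of finite length and Euler character $\sum_\mu\operatorname{length}(Q_\mu)\chi(\mu)$.

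Apply (H2) along a reduced expression for $w_0$. This gives a morphism $\phi\colon\mathbf R(w_0\cdot\la)[N]\to\mathbf R(\la)$ whose cone $K$ is an iterated extension of complexes $\mathbf R(Q_i)[i-1]$, one for each positive root. The sign of the shift cancels that of the Weyl group element applied so far. So a positive root $\beta$, with $r=\langle x,\beta^\vee\rangle-1$, contributes to the Euler character of $K$ the sum
\begin{align*}
\sum_{m=1}^{r}\nu\bigl(\qbin rm_\beta\bigr)\xi(x-m\beta)
&=\frac12\sum_{m=1}^r\Bigl(\nu\bigl(\qbin rm_\beta\bigr)-\nu\bigl(\qbin r{m-1}_\beta\bigr)\Bigr)\xi(x-m\beta)\\
&=-\sum_{m=1}^r\nu([m]_\beta)\,\xi(x-m\beta).
\end{align*}
Both equalities use \eqref{flip}. The second also uses that the ratio of the two binomial coefficients is $[r+1-m]_\beta/[m]_\beta$. Now $\nu([m]_\beta)=\nu(q^{2md_\beta}-1)-\nu(q^{2d_\beta}-1)$, and the last term contributes nothing by \eqref{flip}. Hence $K$ has Euler character $J_e(\la)$.

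By (H1) and (H3), $K\otimes^L_\cO\C$ is the cone of a map $\bar\phi\colon\Delta_\zeta(\la)\to\nabla_\zeta(\la)$, so its cohomology lies in degrees $-1$ and $0$. A nonzero $H^j(K)$ has finite length, so it produces cohomology of $K\otimes^L_\cO\C$ in both degrees $j-1$ and $j$. Thus $K$ has cohomology only in degree $0$. It follows that $J_e(\la)$ is the character of $H^0(K)$, and that $H^0(K)/\pi H^0(K)$ is the cokernel of $\bar\phi$.

Each $x-m\alpha$ in \eqref{J} is shorter than $x$, so the weight $\la$ does not occur in $J_e(\la)$. Hence $\bar\phi\ne0$, and its image is the simple module of highest weight $\la$. Therefore $\Delta_\zeta(\la)$ is irreducible if and only if $\bar\phi$ is onto, which happens if and only if $J_e(\la)=0$. \qed

\section{Analysis of $J_e(\la)$ in types $B$, $C$, $D$}

\subsection{The terms of the sum}\label{terms}
In this section we put $y=x/f$ and write $\xi(z)$ for $\xi(fz)$. The \emph{support} of $z$ is $\{|z_1|,\dots,|z_n|\}$. Then $\xi(z)\ne0$ if and only if the $|z_i|$ are distinct and, in cases $\tB$ and $\tC$, nonzero. Terms with different supports cannot cancel.

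Let $z$ be regular, and let $z'$ be obtained from it by negating one coordinate. In cases $\tB$ and $\tC$ we have $\xi(z')=-\xi(z)$. In case $\tD$, the character $\xi(z')$ does not depend on which coordinate is negated. It equals $\xi(z)$ if $0$ is in the support, and it is linearly independent of $\xi(z)$ otherwise.

With our choice of $f$, formula \eqref{J} writes $-J_e(\la)$ as a sum of terms of two kinds.
\begin{itemize}
\item \emph{Pair terms.} Take a root $\sigma_i\eps_i+\sigma_j\eps_j$, with signs $\sigma_i,\sigma_j$, and put $a=\sigma_iy_i$ and $b=\sigma_jy_j$. Each integer $m$ with $0<m<a+b$ gives $\xi(z)$, where $z$ is $y$ with its $i$th and $j$th coordinates replaced by $\sigma_i(a-m)$ and $\sigma_j(b-m)$.
\item \emph{Single terms.} These are $\tau(k)\xi(y-k\eps_i)$ for integers $0<k<2y_i$. Here $\tau(k)=1$ in case $\tC$, and also in case $\tB$ when $k$ is even. Otherwise $\tau(k)=0$.
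\end{itemize}
If $a+b\in\ZZ$, the pair terms of the root cancel under $m\mapsto a+b-m$. We discard them and assume $a+b\notin\ZZ$. Then $|a-m|\neq|b-m|$, $a-m\neq-b$ and $b-m\ne-a$.

In a nonzero pair term, each of $a-m$, $b-m$ is a hole or one of $\pm a,\pm b$. At least one is a hole, because the sum of the squares drops by $2m(a+b-m)$. So, up to interchanging $a$ and $b$, the nonzero pair terms are of three types:
\begin{itemize}
\item[(P)] $a-m$ and $b-m$ are both holes;
\item[(F)] $b-m=-b$, and $a-m$ is a hole;
\item[(M)] $a-m=b$, and $b-m=a-2m$ is a hole.
\end{itemize}

A \emph{double move} consists of beads $a,b$ with $|a|\ne|b|$ and $a+b\notin\ZZ$, and an integer $m$ strictly between $0$ and $a+b$, such that $a-m$ and $b-m$ are holes. Since $\cB=-\cB$, a double move exists if and only if there is a term of type (P).

\begin{prop}\label{vanish}
We have $J_e(\la)=0$ if and only if there is no double move, condition \eqref{c.slide} of Theorem \ref{MT2} holds, and the following holds.
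\begin{itemize}
\item[(d$'$)] Let $a\in\frac12\ZZ$ be a bead, and let $g\in a+\ZZ$ be a hole with $0\le g<a$. If $a\notin\ZZ$, then the integer among $(a\pm g)/2$ is a bead in case $\tB$, and is not a bead in cases $\tC$ and $\tD$. If $a\in\ZZ$ and $a-g$ is odd, then both or neither of $(a\pm g)/2$ are beads, and in case $\tD$ neither is.
\end{itemize}
\end{prop}

\begin{proof}
Terms of type (P) change two elements of the support of $y$, and all other nonzero terms change one. So the two groups must vanish separately.

We first show that terms of type (P) do not cancel. Suppose two of them have the same support. Then they involve the same two coordinates, so we may take their data to be $(a,b,m)$ and $(a,\pm b,m')$ with $a>|b|$. The set $\{|s|,|t|\}$ determines the set $\{|s+t|,|s-t|\}$. If the second term uses $-b\neq b$, we obtain
\[
\{|a+b-2m|,\ a-b\}=\{|a-b-2m'|,\ a+b\}.
\]
This forces $|a+b-2m|=a+b$, contrary to $0<m<a+b$. So both terms use $b$. Comparing sums of squares gives $m'=m$ or $m'=a+b-m$, and the latter is not an integer. Hence the terms come from the same root and the same $m$, except possibly in case $\tD$ with $b=0$, where two roots give the same data. The two resulting vectors differ by one sign and have no zero coordinate, so their characters are independent. Thus the first group vanishes if and only if there is no double move.

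For the second group, define a \emph{slide} to be a pair $(a,k)$, where $a$ is a bead, $k$ is an integer with $0<k<2a$, and $a-k$ is a hole. Let $z=z(a,k)$ be $y$ with its coordinate $\sigma a$ replaced by $\sigma(a-k)$, where $\sigma=\pm1$. Each term of the second group belongs to exactly one slide, and the slide $(a,k)$ receives the following.
\begin{itemize}
\item The single term $\tau(k)\xi(z)$.
\item The term $\xi(z')$ of type (F), with $m=k$. It is present exactly when $k/2\in\cB$ and $a+k/2\notin\ZZ$.
\item The term $-\xi(z)$ of type (M), with $m=k/2$. It is present exactly when $k$ is even, $a-k/2\in\cB$ and $2a\notin\ZZ$. (Its vector is the reflection of $z$ in the root $\sigma_i\eps_i-\sigma_j\eps_j$.)
\end{itemize}
The support of $z$ determines $a$ and $|a-k|$.

Suppose $2a\notin\ZZ$. Then the support determines the slide. Let $\beta,\mu\in\{0,1\}$ record the presence of the terms (F) and (M). The total is $(\tau(k)-\mu)\xi(z)+\beta\,\xi(z')$. In cases $\tB$ and $\tC$ it vanishes if and only if $\beta=\tau(k)-\mu$. In case $\tD$ it vanishes if and only if $\beta=\mu=0$, or $\beta=\mu=1$ and $0\in\cB$. This is the table in \eqref{c.slide}.

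Suppose $2a\in\ZZ$, and put $g=|a-k|$. The slides with the given support have $k=a\pm g$. Their vectors $z_\pm$ differ by one sign, and there is only one slide if $g=0$. There are no terms of type (M).

If $a\notin\ZZ$, exactly one of $a\pm g$ is even, and only this slide can have a term (F). The single terms cancel in case $\tC$ and are absent in case $\tD$. In case $\tB$ the even slide has the only single term, which must be cancelled by its term (F). This gives the first part of (d$'$).

If $a\in\ZZ$, the numbers $a\pm g$ have the same parity, so the single terms cancel. Terms (F) occur only if $a-g$ is odd, and then there is one for each bead among $(a\pm g)/2$. Two such terms cancel in cases $\tB$ and $\tC$, and do not cancel in case $\tD$. This gives the second part.
\end{proof}

\subsection{Two runners}
Let $A$ be a finite subset of a coset of $\ZZ$. Call $s\in A$ a \emph{bottom} if $s-1\notin A$, and call $t\in A$ a \emph{top} if $t+1\notin A$. If $A$ is nonempty and not solid, it has a top $t$ and a bottom $s\ge t+2$.

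Let $A$ and $B$ be nonempty finite subsets of distinct cosets. A \emph{contraction} of $(A,B)$ consists of $a\in A$, $b\in B$ and an integer $m$ strictly between $0$ and $a-b$, such that $a-m\notin A$ and $b+m\notin B$.

\begin{lem}\label{two}
The pair $(A,B)$ has no contraction if and only if one of $A$, $B$ shields the other.
\end{lem}

\begin{proof}
Let $A=I(u,v)$ shield $B$. A contraction with $m>0$ would have $a-m\le u-1<b$, contrary to $m<a-b$. The case $m<0$ is symmetric.

Conversely, suppose there is no contraction. Taking $m=\pm1$ shows that
\begin{equation}\label{ends}
s<t+1\quad\text{for every bottom $s$ of one set and every top $t$ of the other.}
\end{equation}
If neither set were solid, we could choose in each a top and a bottom with $s\ge t+2$. Adding the two resulting instances of \eqref{ends} would give a contradiction. So we may assume $A=I(u,v)$.

Suppose $A$ does not shield $B$. Negating both sets if necessary, we may assume $\min B<u-1$. If $b\in B$, $b<u-1$ and $1\le m\le|A|$, then $b+m\in B$, for otherwise $a=u-1+m$ gives a contraction. Using this repeatedly with $m=1$, we see that $B$ contains all points of its coset from $\min B$ up to the point $b\in(u-2,u-1)$. It then also contains $b+1,\dots,b+|A|$. So the least top $t$ of $B$ satisfies $t\geq b+|A|>v-1$. A bottom $s\ge t+2$ would violate \eqref{ends} with the top $v$ of $A$. Hence $B$ is solid and shields $A$.
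\end{proof}

For runners $R'\neq\pm R$, a double move with $a\in R$ and $b\in R'$ is the same as a contraction of $(R,-R')$ that moves two beads. In cases $\tB$ and $\tC$ a contraction could also move the occupied point $0$, which is not a bead. The next lemma rules this out.

\begin{lem}\label{zero}
In cases $\tB$ and $\tC$, suppose that there is no double move and that \eqref{c.slide} holds. Then $(R,R_0)$ has no contraction for any runner $R\ne R_0$.
\end{lem}

\begin{proof}
Any contraction must move $0$. Replacing $R$ by $-R$ if necessary, we obtain $a\in R$ and an integer $0<m<a$ such that $g=a-m$ and $m$ are holes.

The runner $R$ has a bottom in $(g,a]$. If $R_0=-R_0$ were not solid, it would have a top $\le-2$, and these two beads would contract by $1$. So $R_0=I(-M,M)$ with $1\le M<m$.

The beads $a,-1$ do not contract by $m$, so $m-1$ is occupied, and $m=M+1$. The beads $a,1$ do not contract by $m$, so $m>a-1$, and $0<g<1$. Finally, for $1\le j\le2M+1$ with $j\neq M+1$, the beads $a$ and $M+1-j$ do not contract by $j$, so $a-j$ is a bead.

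It follows that $g-1$, $g+1$ and $g+2$ are beads. Since $-g$ is a hole, we have $g\ne\frac12$, so $R$ is generic. As $1\in\cB$, the slide $(g+2,2)$ violates the last row of the table in \eqref{c.slide}.
\end{proof}

\subsection{One runner}

\begin{lem}\label{one}
Let $R$ be a generic runner with least element $u$ and greatest element $v$, and suppose $u+v>0$. There is no double move with $a,b\in R$ if and only if $R$ has one of the shapes \textup{(i)--(iv)} of Theorem \ref{MT2}.
\end{lem}

\begin{proof}
We may assume $|R|\ge2$. Note that a sum of two elements of $R$ is never an integer.

Suppose there is no double move in $R$. Taking $m=\pm1$ shows that two distinct bottoms have sum $<1$, and two distinct tops have sum $>-1$. Call the maximal solid subsets of $R$ its \emph{runs}. If there were three runs, the bottoms of the second and third would have sum at least $4$ more than the tops of the first and second, which is impossible. So there are at most two runs.

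Suppose the runs are $I(u,t)$ and $I(s,v)$ with $s\ge t+3$. If $s<v$, then shifting $v-1,v$ to the holes $t+1,t+2$ is a double move, because $t+v>-1$. So $s=v$. Symmetrically $t=u$, because $u+s<1$. Thus $R=\{u,v\}$ with $u+v<1$, which is shape (iii).

Otherwise $R$ is $I(u,v)$ with at most one point removed. If $u+v<1$, it has shape (ii) or (iii). Let $u+v>1$. For $a\in R\setminus\{v\}$, the integer $m=a-u+1$ satisfies $0<m<a+v$, and $a-m$ is a hole. Hence $v-m=u+v-1-a$ is a bead. So the involution $a\mapsto u+v-1-a$ of $I(u,v-1)$ preserves $R\setminus\{v\}$. The removed point, if there is one, must be its fixed point $(u+v-1)/2$. Also $v-1\in R$, and shifting $v-1,v$ to $u-2,u-1$ would be a double move if $u+v>2$. Thus $R$ has shape (ii) or (iv).

Conversely, let $R$ have shape (ii), (iii) or (iv). Suppose a double move takes $a>b$ to the holes $a'>b'$. If $m<0$, then $u\le b<b'<a'<-b<v$. If $m>0$, then $v>a'>b'>-a\geq-v>u-2$. So either both holes lie between $u$ and $v$, or $b'=u-1$.

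In the first case two points of $I(u,v)$ are missing, so $R=\{u,v\}$ and $a'-b'=v-u$, which is absurd. In the second case, $u-1>-a$ gives $u+v>1$ and $a>1-u>v-1$, so $a=v$. Since $a'$ is a hole in $I(u,v)$, the shape is (iv) and $a'=(u+v-1)/2$. But then $b=b'+a-a'=a'$ is not a bead.
\end{proof}

\section{Verification of the Main Theorems}

\subsection{Proof of Theorem \ref{MT2}}
The two beads of a double move lie either on one generic runner or on runners $R'\neq\pm R$. By Lemmas \ref{two} and \ref{one}, conditions \eqref{c.nest} and \eqref{c.shape} imply that there is no double move. Conversely, if there is no double move and \eqref{c.slide} holds, then Lemmas \ref{two}, \ref{zero} and \ref{one} give \eqref{c.nest} and \eqref{c.shape}. By Theorem \ref{sum} and Proposition \ref{vanish}, it remains to show that (d$'$) and \eqref{c.special} are equivalent when \eqref{c.nest} holds.

Pairs $(a,g)$ as in (d$'$) exist on $R_0$ or $R_{1/2}$ exactly when that runner is not solid, and then there is such a pair with $a-g=1$. Suppose one of these two runners is not solid. If the other exists, it shields the first, so every point of its coset in $(0,a)$ is a bead. If the other does not exist, no such point is a bead. The numbers tested in (d$'$) are points of this kind. Hence they are beads exactly when the other runner exists, and (d$'$) becomes \eqref{c.special}. \qed

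\subsection{Proof of Theorem \ref{MT1}}
If $\la$ is minuscule, the weights of $\Delta_\zeta(\la)$ form one $W$-orbit and the module is irreducible. The adjoint module for $E_8$ is covered by Proposition \ref{short}; there $e=30$, which is not prime. For every other $\la=\sum c_i\omega_i$ we must find a prime $e$ at which $\Delta_\zeta(\la)$ is reducible.

Consider the connected subdiagrams that contain a short simple root and on which $\la$ is not minuscule. By Theorem \ref{levi} we may replace $\Phi$ by a minimal one. The presence of a short root ensures that $e$ is unchanged. By Proposition \ref{short}, we are done whenever $\la=\alpha_0$. Let $v^+$ be a highest weight vector, and write $F_i=F_{\alpha_i}$.

\subsection*{Type $A_1$} Here $c_1\ge2$, and $F_1v^+$ spans its weight space and has norm $[c_1]$. Take for $e$ a prime divisor of $c_1$.

\subsection*{Types $A_n$ ($n\ge2$), $D_n$, $E_n$} By minimality, all $c_i\le1$. If two coefficients are nonzero, the path joining them is the whole diagram, and $\la=\omega_1+\omega_n=\alpha_0$ in type $A_n$. Otherwise $\la=\omega_i$ and the type is $D$ or $E$. Minimality then excludes
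\begin{itemize}
\item $3\le i\le n-2$ in $D_n$, by the subdiagram $D_{n-1}$;
\item $i=3,4,5$ in $E_6$, by the two subdiagrams $D_5$;
\item $2\le i\le6$ in $E_7$, by the subdiagrams $E_6$ and $D_6$;
\item $i\le7$ in $E_8$, by the subdiagrams $E_7$ and $D_7$.
\end{itemize}
In each case only $\la=\alpha_0$ is left.

\subsection*{Types $C_n$ ($n\ge3$) and $F_4$} The weight $\la$ is minuscule on the two subdiagrams obtained by deleting an end node. This forces $\la=\omega_2$ in $C_n$ and $\la=\omega_4$ in $F_4$. Again $\la=\alpha_0$.

\subsection*{Type $B_n$ ($n\ge2$)} Deleting $\alpha_1$ shows that $\la=c\,\omega_1$ or $\la=c\,\omega_1+\omega_n$, with $c\ge1$. We apply Theorem \ref{MT2}.

In the first case $x=(n-\frac12+c,\,n-\frac32,\dots,\frac12)$. Take $e=2$, so that we are in case $\tB$ with $f=1$. Then $R_{1/2}$ is not solid and $R_0$ does not exist, so \eqref{c.special} fails.

In the second case $x=(n+c,\,n-1,\dots,1)$. Let $e$ be a prime divisor of $2(n+c)-1$, so that we are in case $\tC$. Put $a=(n+c)/e$ and $k=2a-1/e$. Then $k$ is an odd integer, $a$ lies on a generic runner, and $a-k=(1-n-c)/e$ is a hole. But $k/2$ is not a bead, since the $x_i$ are integers. So \eqref{c.slide} fails.

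\subsection*{Type $G_2$} By minimality $c_1\le1$. If $c_2=0$, then $\la=\alpha_0$. Let $c_2\ge1$, and consider the weight space of weight $\la-\alpha_1-\alpha_2$. If $c_1=0$, it has basis $F_1F_2v^+$, of norm $[3][c_2]_{\alpha_2}$, and we take $e=3$. If $c_1=1$, it has basis $F_1F_2v^+$, $F_2F_1v^+$, with Gram determinant
\[
\det\begin{pmatrix}[4][c_2]_{\alpha_2}&[c_2]_{\alpha_2}\\ {}[c_2]_{\alpha_2}&[c_2+1]_{\alpha_2}\end{pmatrix}=[c_2]_{\alpha_2}\,[3c_2+4].
\]
We take for $e$ a prime divisor of $3c_2+4$. This completes the proof of Theorem \ref{MT1}. \qed

\subsection{Proof of Corollary \ref{charp}}
Let $\nu_p$ be the $p$-adic valuation. By Jantzen's sum formula \cite[II.8.19]{Jan}, the Weyl module for $G$ is irreducible if and only if
\[
-\sum_{\alpha\in\Phi^+}\ \sum_{0<m<\langle x,\alpha^\vee\rangle}\nu_p(m)\,\xi(x-m\alpha)=0.
\]
By \eqref{flip} we may replace $\nu_p(m)$ by $\nu_p(md_\alpha)$. The left side then becomes $\sum_{r\ge1}J_{p^r}(\la)$, a decomposition used for odd $p$ in \cite[\S4]{Ko}. By Theorem \ref{sum} the summands have nonnegative coefficients, so the sum vanishes if and only if each summand does. Now apply Theorem \ref{MT2}. \qed

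\begin{rmk*}
Apart from its last step, this argument applies in every type. So Theorem \ref{MT1} implies the classification of \cite{GGN1}, though not the bound on $p$ given there. The adjoint module for $E_8$ is irreducible in every characteristic because $30$ is not a prime power.
\end{rmk*}

\subsection{The largest order}
We finish with a complement to Theorem \ref{MT1} for the simply laced types.

\begin{prop}\label{largest}
Let $\Phi$ be simply laced and let $\la$ be non-minuscule. Let $b$ be the largest integer for which there is $\alpha\in\Phi^+$ with $0<b<\langle x,\alpha^\vee\rangle$ and $x-b\alpha$ regular. Then $\Delta_\zeta(\la)$ is reducible for $e=b$ and irreducible for all $e>b$.
\end{prop}

\begin{proof}
The integer $b$ exists by Theorems \ref{MT1} and \ref{sum}. For $e>b$, every term of \eqref{J} is zero. For $e=b$, the nonzero terms have $m=b$, and there is at least one. It suffices to show that they belong to different $W$-orbits.

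Suppose $w(x-b\alpha)=x-b\beta$ for two such terms. Then $wx-x\in b\ZZ\Phi$. Point stabilizers in the affine Weyl group are generated by reflections \cite[V.3.3]{Bou}. So $w$ lies in the group $W'$ generated by the $s_\gamma$ with $\gamma\in\Phi^+$ and $b\mid\langle x,\gamma^\vee\rangle$.

For such a $\gamma$ we have $\langle x,\gamma^\vee\rangle\ge b$. Moreover $\langle\alpha,\gamma^\vee\rangle\le1$ unless $\gamma=\alpha$, in which case $\langle x,\gamma^\vee\rangle\ge2b$. Hence $\langle x-b\alpha,\gamma^\vee\rangle\ge0$, and the same holds for $x-b\beta$. The two vectors are therefore $W'$-conjugate and lie in one closed chamber of $W'$. So they are equal, and $\alpha=\beta$.
\end{proof}

\begin{thebibliography}{GGN2}

\bibitem[An]{An} H.H. Andersen, \emph{The strong linkage principle for quantum groups at roots of 1}, J. Algebra \textbf{260} (2003), 2--15.

\bibitem[AK]{AK} H.H. Andersen and U. Kulkarni, \emph{Sum formulas for reductive algebraic groups}, Adv. Math. \textbf{217} (2008), 419--447.

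\bibitem[APW]{APW} H.H. Andersen, P. Polo, and K. Wen, \emph{Representations of quantum algebras}, Invent. Math. \textbf{104} (1991), 1--59.

\bibitem[AST]{AST} H.H. Andersen, C. Stroppel, and D. Tubbenhauer, \emph{Semisimplicity of Hecke and (walled) Brauer algebras}, arXiv:1507.07676.

\bibitem[BT]{BT} E. Bodish and D. Tubbenhauer, \emph{On a symplectic quantum Howe duality}, arXiv:2303.04264.

\bibitem[Bou]{Bou} N. Bourbaki, \emph{Lie groups and Lie algebras, Chapters 4--6}, Springer, 2002.

\bibitem[DT]{DT} S. Donkin and R. Tange, \emph{The Brauer algebra and the symplectic Schur algebra}, arXiv:0806.4500.

\bibitem[Fo]{Fo} S. Foulle, \emph{Characters of the irreducible representations with fundamental highest weight for the symplectic group in characteristic $p$}, arXiv:math/0512312.

\bibitem[GGN1]{GGN1} S. Garibaldi, R.M. Guralnick, and D.K. Nakano, \emph{Globally irreducible Weyl modules}, J. Algebra \textbf{477} (2017), 69--87.

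\bibitem[GGN2]{GGN2} S. Garibaldi, R.M. Guralnick, and D.K. Nakano, \emph{Globally irreducible Weyl modules for quantum groups}, arXiv:1612.03118. All references are to the arXiv text.

\bibitem[JM]{JM} G. James and A. Mathas, \emph{A $q$-analogue of the Jantzen--Schaper theorem}, Proc. London Math. Soc. \textbf{74} (1997), 241--274.

\bibitem[J1]{Jan} J.C. Jantzen, \emph{Representations of algebraic groups}, second ed., Amer. Math. Soc., 2003.

\bibitem[J2]{Jan2} J.C. Jantzen, \emph{Lectures on quantum groups}, Amer. Math. Soc., 1996.

\bibitem[J3]{Jan:max} J.C. Jantzen, \emph{Maximal weight composition factors for Weyl modules}, Canad. Math. Bull. \textbf{60} (2017), 762--773.

\bibitem[Ka]{Kan} M. Kaneda, \emph{Cohomology of infinitesimal quantum algebras}, J. Algebra \textbf{226} (2000), 250--282.

\bibitem[Ko]{Ko} H. Ko, \emph{On modules arising from quantum groups at $p^r$-th roots of unity}, arXiv:1606.08426.

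\bibitem[LTV]{LTV} I. Losev, A. Tsymbaliuk, and T. Vu, \emph{On De Concini--Kac forms of quantum groups}, arXiv:2601.06696.

\bibitem[PS]{PS} A.A. Premet and I.D. Suprunenko, \emph{The Weyl modules and the irreducible representations of the symplectic group with the fundamental highest weights}, Comm. Algebra \textbf{11} (1983), 1309--1342.

\bibitem[RH]{RH} S. Ryom-Hansen, \emph{A $q$-analogue of Kempf's vanishing theorem}, Mosc. Math. J. \textbf{3} (2003), 173--187.

\bibitem[XZ]{XZ} W. Xiao and A. Zhang, \emph{Jantzen coefficients and simplicity of generalized Verma modules}, arXiv:2004.08755.

\end{thebibliography}

\end{document}
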